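# Multicomponent one-dimensional Bose mixtures to all orders beyond Lee-Huang-Yang

Claude

*Autonomous unpublished manuscript*

## Abstract

The equation of state of one-dimensional bosonic mixtures is usually approximated by the mean-field and Lee-Huang-Yang (LHY) energies, with no estimate of the remainder. We prove that these are the first two terms of a complete asymptotic expansion of the exact ground state energy density in the thermodynamic limit. The expansion proceeds in powers of the inverse square root of the density and contains no logarithms. It holds for any number of components, arbitrary masses, and all contact couplings, attractive or repulsive, in the interior of the mean-field stability regime. A finite recursion generates every coefficient, and the first one beyond LHY is given explicitly. The proof uses neither integrability nor Bose-Einstein condensation.

## 1 Introduction

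Quantum fluctuations can determine the phase of a weakly interacting bosonic mixture. The best known example is the self-bound droplet, in which the LHY energy [1] competes with a nearly cancelled mean-field (MF) energy [2]. In one dimension (1D) the LHY term is attractive, and Petrov and Astrakharchik used it to predict a liquid near the edge of MF stability [3].

Englezos, Schmelcher and Mistakidis [4] evaluated the 1D LHY energy across the whole stability regime. They treated up to four components, with closed forms for homonuclear pairs and for symmetric larger mixtures. Their results have since been applied to three-component droplets [5] and to excitation spectra [6]. All of this rests on truncating the Hamiltonian at quadratic order. The truncation is delicate in 1D, where an infinite system is not expected to condense. Effects beyond LHY have been studied numerically [7,8] and through a corrected sound velocity [9].

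For a single component, the Bethe ansatz [10] gives the next coefficient [11,12], but a general mixture is not integrable. Rigorous LHY formulas are known in three dimensions for one component [13,14] and for two [15]. Bogoliubov theory has been justified for trapped mixtures in the MF limit [16], and to all orders for one trapped component [17]. The last two results concern a fixed volume. To our knowledge, no error bound for the LHY energy of a general 1D mixture in the thermodynamic limit has been published.

Here we prove the LHY formula with an error of the order of the next term, compute that term, and extend the expansion to all orders. We also show that the dense mixture does not phase separate inside the stability regime.

Expanding the logarithm of the wave function in density fluctuations is an idea of Bogoliubov and Zubarev [18]. Lee [19] and Takahashi [20] applied such expansions formally to the one-component 1D gas. Our contribution is to control the expansion for contact-interacting mixtures. We borrow the cell method [21], the use of particle removal for a priori bounds [22], and the stochastic equation for an empirical density [23].

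Section 2 states the result. Section 3 proves that the ground state has a uniform density, and Section 4 constructs a wave function with almost constant local energy. Section 5 derives matching energy bounds. The first term beyond LHY is computed in Section 6, and Section 7 discusses the scope of the result. Two appendices contain auxiliary estimates.

## 2 Setting and main result

### 2.1 Multicomponent mixture

We consider $M$ bosonic species of masses $m_\sigma$ on a ring, with $\hbar=1$ and Hamiltonian

$$
-\sum_i A_i\partial_i^2+\sum_{i<j}G_{ij}\,\delta(x_i-x_j),\qquad A_\sigma=\frac1{2m_\sigma}.
$$

A particle index on $A$ or $G$ stands for the species of that particle. The real symmetric matrix $G$ is **positive definite**, which defines the interior of the MF stability regime. Its off-diagonal entries may have either sign.

The densities are $\bar n\nu_\sigma$, with fixed $\nu_\sigma>0$. We denote by $\mathcal E(\bar n)$ the ground state energy per length in the thermodynamic limit. All bounds below hold for both the upper and the lower limit, so existence of the limit is not needed.

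### 2.2 Bogoliubov modes

Regard $A$, $\nu$ and $D=\nu A$ as diagonal matrices, and define

$$
\omega(k)=\big(k^4A^2+2k^2D^{1/2}GD^{1/2}\big)^{1/2},\qquad
S=k^2D^{1/2}\omega^{-1}D^{1/2},\qquad
u=\tfrac12(S^{-1}-\nu^{-1}). \tag{1}
$$

The eigenvalues $\omega_\alpha(k)$ of $\omega(k)$ are the Bogoliubov frequencies. Let the orthogonal matrix $U(k)=U(-k)$ contain the eigenvectors as columns. We set

$$
X_{\sigma\alpha}=|k|\sqrt{D_\sigma/\omega_\alpha}\;U_{\sigma\alpha},\qquad Y=k\,uX,\qquad
\Gamma(x)=\int\frac{dk}{2\pi}\,[S(k)-\nu]\,e^{ikx}.
$$

For $k_1+k_2+k_3=0$, the three-mode vertex is

$$
\mathcal V_{\alpha\beta\gamma}=\sum_\sigma A_\sigma\big[X_{\sigma\alpha}Y_{\sigma\beta}Y_{\sigma\gamma}+Y_{\sigma\alpha}X_{\sigma\beta}Y_{\sigma\gamma}+Y_{\sigma\alpha}Y_{\sigma\beta}X_{\sigma\gamma}\big],
$$

where the modes $\alpha,\beta,\gamma$ carry the momenta $k_1,k_2,k_3$.

### 2.3 Equation of state

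**Theorem.** *There are real numbers $e_j$, depending on the masses, $G$ and $\nu$, such that for every $J\ge0$*

$$
\mathcal E(\bar n)=\sum_{j=0}^{J}e_j\,\bar n^{\,2-j/2}+O\big(\bar n^{(3-J)/2}\big)\qquad(\bar n\to\infty). \tag{2}
$$

*The first three coefficients are*

$$
e_0=\tfrac12\nu\cdot G\nu,\qquad
e_1=\frac1{2\pi}\int_0^\infty\Big[\operatorname{Tr}\omega-k^2\operatorname{Tr}A-\sum_\sigma G_{\sigma\sigma}\nu_\sigma\Big]dk, \tag{3}
$$

$$
e_2=-\sum_{\sigma,\tau}\frac{A_\sigma}{4\nu_\sigma^2\nu_\tau^2}\int_{\mathbb R}\Gamma_{\sigma\tau}\,(\Gamma'_{\sigma\tau})^2\,dx
-\frac1{6\pi^2}\iint_{\mathbb R^2}\sum_{\alpha,\beta,\gamma}\frac{\mathcal V_{\alpha\beta\gamma}^2\;dk_1dk_2}{\omega_\alpha(k_1)+\omega_\beta(k_2)+\omega_\gamma(k_3)}. \tag{4}
$$

Equation (3) gives the MF and LHY energies considered in Ref. [4].

### 2.4 Rescaling and conventions

Put $\lambda=\sqrt{\bar n}$ and $h=1/\lambda$. Rescaling lengths by $\lambda$ gives

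$$
H=T+V,\qquad T=-\sum_iA_i\partial_i^2,\qquad V=h\sum_{i<j}G_{ij}\delta(x_i-x_j),
$$

at densities $\lambda\nu$. Its energy density is $e(\lambda)=\lambda^{-3}\mathcal E$.

Let $E_L(N)$ be the ground state energy on a ring of length $L$ with particle numbers $N=(N_\sigma)$. We write

$$
\rho_\sigma=h\sum_{i\in\sigma}\delta_{x_i},\quad \zeta=\rho-\nu,\quad r=\frac{hN}{L},\quad z=r-\nu,\quad q(r)=\tfrac12r\cdot Gr,
$$

and fix the scales $a=\lambda^{-1/40}$ and $\ell=a^2$.

The kinetic energy is convex in $|\Psi|^2$. Hence the minimum over all wave functions is attained by a nonnegative $\Psi$ that is bosonic and translation invariant. Trial states therefore need no symmetry.

Throughout, $\lambda$ is large, and constants may depend on the fixed parameters and on $J$. The symbol $\lesssim$ hides such a constant. The symbols $\preceq$ and $O_*$ also hide a fixed power of $\log L$.

## 3 Uniformity of the ground state

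### 3.1 Energy of a cell

Attractive couplings cannot simply be dropped in a lower bound, so we need the following estimate.

**Lemma 1.** *Replace $A,G$ by $A',G'$, ranging over compact sets of positive diagonal and positive definite matrices. On an interval of length $d\ge\lambda^{-1/4}$ with Neumann conditions, and for all particle numbers,*

$$
H\ge\lambda d\Big[\tfrac12r\cdot G'r-C\lambda^{-1/2}(1+|r|^2)\Big],\qquad r=hN/d. \tag{5}
$$

*Proof.* Let $E(N,d)$ be the Neumann energy, $|N|=\sum_\sigma N_\sigma$ and $q'(N)=\frac12N\cdot G'N$. The functions

$$
v_i=\frac h2\sum_{j\ne i}G'_{ij}\big[\mathbf 1(x_i>x_j)-x_i/d\big]
$$

vanish at $x_i=0,d$ and obey $|v_i|\lesssim h|N|$. Moreover, $\sum_i\partial_iv_i=V-(h/d)\sum_{i<j}G'_{ij}$. Integration by parts and the Cauchy-Schwarz inequality give, for every $d>0$,

$$
E(N,d)\ge\frac hd\big[q'(N)-C_0|N|\big]-C_0h^2|N|^3. \tag{6}
$$

Put $\eta=\lambda^{-1/2}$, $n_-=C_1/\eta$ and $n_+=C_2n_-$. Choose $C_1$ so that $C_0|N|\le\eta q'(N)/2$ for $|N|\ge n_-$. Define $\psi(N)=(1-\eta)q'(N)$ for $|N|\ge n_-$, and $\psi(N)=-C_0n_-$ otherwise. We claim that

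$$
E(N,d)\ge\frac hd\,\psi(N)-C_0n_+^2h^2|N|. \tag{7}
$$

Equation (6) proves this for $|N|\le n_+$. It also proves it for any bounded set of $N$ once $d$ is small enough. It remains to pass from $d/2$ to $d$ when $|N|>n_+$.

Cutting the interval in half gives
$$E(N,d)\ge\min_{N'+N''=N}\big[E(N',d/2)+E(N'',d/2)\big].$$
So it suffices to show $2\psi(N')+2\psi(N'')\ge\psi(N)$. If both parts have at least $n_-$ particles, this is convexity of $q'$. If $|N'|<n_-$, then $q'(N'')\ge\frac34q'(N)$ and $(1-\eta)q'(N)\ge4C_0n_-$ for large $C_2$, which again suffices.

This proves (7). Since $\psi\ge(1-\eta)q'-C\eta^{-2}$, Eq. (5) follows. ∎

On a ring the constant function gives $E_L(N)\le\lambda Lq(r)$. Apply Lemma 1 with $A/2$ and with $G_{\sigma\tau}-c$, for a small $c>0$. For bounded $r$ and $L\ge1$, the ground state then satisfies

$$
\langle T\rangle+h\sum_{i<j}\langle\delta(x_i-x_j)\rangle\lesssim\lambda L. \tag{8}
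$$

### 3.2 Absence of phase separation

**Lemma 2.** *Let $L\ge\lambda$, let $r$ be bounded, and fix a point $x_0$ and a number $p$. In the ground state, with probability at least $1-C_p\lambda^{-p}$, every interval $I$ of length $\ell$ within distance $1$ of $x_0$ satisfies*
$$|\rho(I)/\ell-r|\le C_pa.$$
*The constant is independent of $L$.*

*Proof.* Let $t_i$ be the sum of the terms of $H$ involving particle $i$, and put $E=E_L(N)$. Given a function $\Xi$ and a normalized real orbital $\phi$, use $\phi(x_i)\,\Xi|_{x_i=y}$ as a trial state and integrate over $y$. This gives

$$
\langle t_i\rangle_\Xi\le\langle H-E\rangle_\Xi+A_i\|\phi'\|_2^2\|\Xi\|^2+h\sum_{j\ne i}G_{ij}\langle\phi(x_j)^2\rangle_\Xi, \tag{9}
$$

where expectations are not normalized. For Lipschitz $g$, we also have $\langle H-E\rangle_{g\Psi}=\sum_jA_j\|\Psi\,\partial_jg\|^2$.

Choose $f\propto\exp[-a^4\operatorname{dist}(x,x_0)]$ with $\|f\|_2=1$, and $d\in[a^4,2a^4]$ with $L/d$ an integer. Let $\rho_d(x)=\rho([x-d/2,x+d/2])/d$ and

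$$
Z=\int f^2|\rho_d-r|^2dx.
$$

Over a length $d$, the weight $f^2$ changes by a factor $1+O(a^8)$. Also $|f'|\le a^4f$. Put $\Xi_0=\varphi(Z)\Psi$ with $\varphi$ bounded and Lipschitz, and define

$$
\mathcal D=a^8\langle1+Z\rangle_{\Xi_0}+\big\langle(1+Z)|\nabla\varphi(Z)|^2\big\rangle_\Psi .
$$

*Moving a particle out of the region.* Take $\Xi=f(x_i)\Xi_0$ and $\phi=L^{-1/2}$ in (9), sum over $i$, and multiply by $h$. Since $G_{\sigma\sigma}>0$, we obtain

$$
\frac h2\sum_iA_i\|f(x_i)\partial_i\Xi_0\|^2+2h^2\sum_{i<j}G_{ij}\langle f(x_i)^2\delta(x_i-x_j)\rangle_{\Xi_0}
\le\Big\langle\int f^2\rho_d\cdot Gr\Big\rangle_{\Xi_0}+C\mathcal D.
$$

Cut the ring into cells of length $d$ and replace $f$ by its value at each cell centre. Apply Lemma 1 with $A/4$ and couplings $2G_{\sigma\tau}-Ca^8$, then average over the position of the grid. The result is

$$
\Big\langle\int f^2(\rho_d\cdot G\rho_d-\rho_d\cdot Gr)\Big\rangle_{\Xi_0}\le C\mathcal D. \tag{10}
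$$

*Moving a particle into the region.* Take $\Xi=\Xi_0$ and $\phi=f$ in (9), sum over $i$, and multiply by $h/L$. Since $\sum_it_i=T+2V$, Lemma 1 on the whole ring gives

$$
\Big\langle\int f^2(r\cdot Gr-\rho_d\cdot Gr)\Big\rangle_{\Xi_0}\le C\mathcal D. \tag{11}
$$

The sum of (10) and (11) controls $\int f^2(\rho_d-r)\cdot G(\rho_d-r)$. As $G$ is positive definite, there is a constant $C_*$ with

$$
\langle Z-C_*a^8\rangle_{\Xi_0}\le C\big\langle(1+Z)|\nabla\varphi(Z)|^2\big\rangle_\Psi. \tag{12}
$$

*Iteration.* Positivity of $\rho$ gives $\rho_d(x)\le d^{-1}\int_{x-d}^{x+d}\rho_d$ for each species. On $\{Z\le1\}$ we thus have $f^2(1+|\rho_d|)^2\lesssim1/d$. It follows that $|\partial_iZ|^2\lesssim h^2d^{-3}f(x_i)^2$, and hence $|\nabla Z|^2\lesssim hd^{-3}\lesssim a^{28}$.

Let $\varphi$ rise linearly from $0$ at $(C_*+j)a^8$ to $1$ at $(C_*+j+1)a^8$, with $j\ge1$. Equation (12) yields

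$$
\mathbb P\big(Z>(C_*+j+1)a^8\big)\lesssim a^4\,\mathbb P\big(Z>(C_*+j)a^8\big).
$$

After finitely many steps, $Z\le C_pa^8$ except with probability $C_p\lambda^{-p}$.

In that case $\int_{|x-x_0|\le2}|\rho_d-r|^2\lesssim a^4$. The number $\rho_\sigma(I)$ lies between the integrals of $\rho_{d,\sigma}$ over $I$ shortened and lengthened by $d/2$ at each end. Therefore $|\rho(I)-r\ell|\lesssim d+\sqrt\ell\,a^2\lesssim a\ell$. ∎

## 4 Local energy to all orders

### 4.1 An exact identity

From now on $\lambda^{J+1}\le L\le\lambda^{J+2}$. Put $\Lambda=L^{16}$. Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

Replace $\delta$ by $\delta_\Lambda(x)=L^{-1}\sum_k\chi(k/\Lambda)e^{ikx}$, and call the resulting Hamiltonian $H_\Lambda$. Appendix A shows that this changes the energies we need by $O(1)$. In (1), replace $G$ by $\chi(k/\Lambda)G$ and set $u(0)=0$. For $k\neq0$,

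$$
k^2(Au+uA+2uDu)=\chi(k/\Lambda)\,G,\qquad
\Omega:=k^2(A+2Du)=D^{1/2}\omega D^{-1/2}. \tag{13}
$$

We set $\Omega(0)=0$ and $P_t=e^{-t\Omega}$.

Let $s$ be a real polynomial in finitely many Fourier coefficients of $\zeta$. Define

$$
W_\sigma(x)=\partial_x\frac{\delta s}{\delta\zeta_\sigma(x)},\qquad
K_\sigma(x)=\partial_x\partial_y\frac{\delta^2s}{\delta\zeta_\sigma(x)\,\delta\zeta_\sigma(y)}\Big|_{y=x}.
$$

For $\Phi=e^{-\lambda s}$, direct differentiation gives the local energy $E_{\rm loc}=H_\Lambda\Phi/\Phi$:

$$
hE_{\rm loc}=\tfrac12\int\rho\cdot G(\delta_\Lambda*\rho)-\tfrac h2\delta_\Lambda(0)\sum_\sigma G_{\sigma\sigma}\!\int\rho_\sigma+\sum_\sigma A_\sigma\!\int\rho_\sigma\big(W_\sigma'-W_\sigma^2+hK_\sigma\big).
$$

Write $s=\frac12\int\zeta\cdot(u*\zeta)+\tilde s$. Then $W=W^B+\tilde W$ with $W^B=u'*\zeta$. By (13), the quadratic Bogoliubov terms cancel the interaction at all nonzero momenta. We are left with

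$$
hE_{\rm loc}=L\big[q(r)+h\,\mu_1\cdot r\big]-d\tilde s[\Omega\zeta]+\mathcal N(\tilde s), \tag{14}
$$

where $d\tilde s[\cdot]$ is the directional derivative and

$$
\mathcal N(\tilde s)=\sum_\sigma\Big[-A_\sigma\!\int\zeta_\sigma(W^B_\sigma+\tilde W_\sigma)^2-D_\sigma\!\int\tilde W_\sigma^2+hA_\sigma\!\int(\nu_\sigma+\zeta_\sigma)\tilde K_\sigma\Big]. \tag{15}
$$

The vector $\mu_1$ has components

$$
\mu_{1,\sigma}=L^{-1}\sum_k\big[A_\sigma k^2u_{\sigma\sigma}-\tfrac12\chi(k/\Lambda)G_{\sigma\sigma}\big].
$$

At large $k$, $\omega_{\sigma\sigma}=k^2A_\sigma+\chi\nu_\sigma G_{\sigma\sigma}+O(k^{-2})$. The summand is thus $O((1+k^2)^{-1})$, uniformly in $\Lambda$. In particular $\mu_1$ is bounded, and $e_1(L):=\mu_1\cdot\nu$ converges to the $e_1$ of Eq. (3).

### 4.2 Recursion

Let $\Pi$ project onto constant fields, so that $\Pi\zeta=z$. For a translation invariant homogeneous polynomial $F$, define

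$$
(\mathcal RF)(\zeta)=\int_0^\infty\big[F(P_t\zeta)-F(\Pi\zeta)\big]dt.
\qquad\text{Then}\quad d(\mathcal RF)[\Omega\zeta]=F(\zeta)-F(z). \tag{16}
$$

Write $\tilde s=\sum h^js_{j,n}$, where $s_{j,n}$ has degree $n\ge2$ and $(j,n)\ne(0,2)$. Assign it the weight $w=2j+n\ge3$, and assign weight $2$ to the Bogoliubov term. Let $F_{j,n}$ be the coefficient of $h^j$ and degree $n$ in (15). We impose

$$
s_{j,n}=\mathcal RF_{j,n}\qquad(n\ge2). \tag{17}
$$

This is a recursion, for the following reasons:

- The first term of (15) maps weights $w_1,w_2\ge2$ to $w_1+w_2-1$.
- The second maps $w_1,w_2\ge3$ to $w_1+w_2-2$.
- The term $h\int\zeta\tilde K$ raises the weight by one.
- The term $h\int\nu\tilde K$ preserves the weight and raises $j$.

We can therefore solve in order of increasing weight, and of increasing $j$ at each weight. Each $F_{j,n}$ is independent of $h$ and involves only momenta $|k|\lesssim\Lambda$. We truncate $\tilde s$ at weight $w_0=40(J+1)$.

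### 4.3 Size of the terms

Let $b=\ell^{-1}\mathbf 1_{[-\ell/2,\ell/2]}$. For $p\in\{1,\infty\}$, define norms on measures and on functions by

$$
\|\zeta\|_{(p)}=\|b*\zeta\|_p+a\,\|b*|\zeta|\|_p,\qquad [W]_p=\|W\|_p+a\,\|b*|W'|\|_p .
$$

On the interval of length $\ell$ around $x$, the oscillation of $W$ is at most $\ell\,(b*|W'|)(x)$. Since $\ell=a^2$, this implies

$$
[W_1W_2]_p\lesssim[W_1]_p[W_2]_\infty,\qquad
\Big|\int W\,d\zeta\Big|\lesssim[W]_p\|\zeta\|_{(p')},\qquad \tfrac1p+\tfrac1{p'}=1. \tag{18}
$$

Convolution with a kernel is bounded in $\|\cdot\|_{(p)}$ by a constant times its $L^1$ norm.

Identify a polynomial $F$ of degree $n\ge1$ with its symmetric multilinear form. Let $\|F\|$ be the norm of that form with one argument measured in $\|\cdot\|_{(1)}$ and the others in $\|\cdot\|_{(\infty)}$. For a constant, put $\|F\|=|F|/L$. In all cases

$$
|F(\zeta)|\le L\|F\|\,\|\zeta\|_{(\infty)}^n. \tag{19}
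$$

**Lemma 3.** *We have $\|F_{j,n}\|\preceq a^{-3j}$. The same bound holds for every term of order $h^j$ in $\mathcal N(\tilde s)$ after truncation. It holds for any value $a\in(0,1]$, with $\ell=a^2$.*

*Proof.* Appendix A proves the kernel bounds

$$
\|P_t\|_1\lesssim1,\qquad \|u'\|_1+\|u''\|_1\preceq1,\qquad
\int_0^\infty\!\big(\|\partial P_t\|_1+\|\partial^2P_t\tilde\chi\|_1+\|\partial P_t\tilde\chi\|_1^2\big)dt\preceq1. \tag{20}
$$

Here $\tilde\chi=\chi(k/C\Lambda)$ can be inserted in every argument of our polynomials without changing them.

We have $\delta-b=\theta'$ for a function with $|\theta|\le\ell b$. Hence $W^B=u'*(b*\zeta)+u''*(\theta*\zeta)$ and $(W^B)'=u''*\zeta$. This gives

$$
[W^B]_p\preceq\|\zeta\|_{(p)}. \tag{21}
$$

Next let $s=\mathcal RF$ have degree $n$. For a test function $\phi$,

$$
\int\phi\cdot W(\zeta_2,\dots,\zeta_n)=-n\int_0^\infty F(\partial P_t\phi,P_t\zeta_2,\dots,P_t\zeta_n)\,dt.
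$$

For $W'$ the same formula holds with $-\partial^2P_t$ in place of $\partial P_t$. Duality and (20) give

$$
[W(\zeta_2,\dots,\zeta_n)]_p\preceq\|F\|\;\|\zeta_2\|_{(p)}\prod_{i\ge3}\|\zeta_i\|_{(\infty)}. \tag{22}
$$

By (18), (21) and (22), the first two terms of (15) cost only logarithms.

It remains to bound $\int K_\sigma\,d\zeta_0$ for a signed measure $\zeta_0$. Divide the ring into cells $I$ of length between $\ell/2$ and $\ell$. In each cell with $|\zeta_0|(I)>0$, draw a point $x_I$ with law $|\zeta_0|/|\zeta_0|(I)$, and an independent fair sign $\epsilon_I$. Define random measures of species $\sigma$ by

$$
\xi=\sum_I\epsilon_I\delta_{x_I},\qquad
\xi'=\sum_I\epsilon_I\,\frac{d\zeta_0}{d|\zeta_0|}(x_I)\,|\zeta_0|(I)\,\delta_{x_I}.
$$

Then $\mathbb E\,\xi\otimes\xi'=\int\delta_x\otimes\delta_x\,\zeta_0(dx)$, so

$$
\int K_\sigma\,d\zeta_0=n(n-1)\int_0^\infty\mathbb E\,F(\partial P_t\xi,\partial P_t\xi',P_t\zeta_3,\dots,P_t\zeta_n)\,dt.
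$$

For every realization, $\|\xi\|_{(\infty)}\lesssim a^{-2}$ and $\|\xi'\|_{(p)}\lesssim a^{-1}\|\zeta_0\|_{(p)}$. By (20), this operation costs $a^{-3}$ and logarithms, whichever argument carries the norm $\|\cdot\|_{(1)}$. For $\zeta_0=\nu_\sigma dx$ and $n=2$, use $\|\zeta_0\|_{(1)}\lesssim L$.

Each such operation comes with one factor of $h$, so induction proves the lemma. ∎

Return to $a=\lambda^{-1/40}$, and call a configuration *regular* if $\|\zeta\|_{(\infty)}\lesssim a$. On such a configuration, a term of order $h^j$ and degree $n$ is $\preceq L(ha^{-3})^ja^n\le La^{2j+n}$.

By (16) and (17), all terms of weight at most $w_0$ in (14) reduce to their values at the constant field $z$. For $n\le1$ this is automatic, by translation invariance. Thus, on regular configurations,

$$
E_{\rm loc}=\lambda L\big[\mathcal P(z)+O_*(\lambda^{-J-1})\big],\qquad
\mathcal P(z)=q(r)+h\mu_1\cdot r+\frac1L\sum_{2j+n\le w_0}h^jF_{j,n}(z). \tag{23}
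$$

All $W$ vanish on constant fields, so $F_{0,n}(z)=0$. Also $F_{1,0}=0$. Put $e_0(L)=e_0$ and $e_j(L)=F_{j,0}/L$ for $j\ge2$. Lemma 3 with $a=1$ gives $|e_j(L)|\preceq1$ and, for $|z|\le1$,

$$
\mathcal P(z)=\mathcal P(0)+\mu\cdot z+q(z)+O_*(h|z|^2),\qquad
\mathcal P(0)=\sum_{j\le w_0/2}h^je_j(L), \tag{24}
$$

with a vector $\mu=G\nu+O_*(h)$.

## 5 Energy bounds and thermodynamic limit

### 5.1 A ring of length $L$

Let $|z|\le a$. By Lemma 2 and a union bound, the ground state is regular except with probability $C_pL\lambda^{-p}$. On all configurations, $|E_{\rm loc}|\le\lambda^C$ by (19), with $C$ independent of $p$. Moreover,

$$
\langle\Psi,H_\Lambda\Psi\rangle=\langle E_{\rm loc}\rangle_\Psi+\sum_iA_i\|\Phi\,\partial_i(\Psi/\Phi)\|^2\ge\langle E_{\rm loc}\rangle_\Psi .
$$

Taking $p$ large and using (23) and (24), we obtain

$$
E_L(N)\ge\lambda L\big[\mathcal P(0)+\mu\cdot z-\varepsilon\big],\qquad\varepsilon=O_*(\lambda^{-J-1}). \tag{25}
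$$

This bound in fact holds for **all** $N$. For $|z|>a$ it follows from Lemma 1, because $q(z)\gtrsim|z|^2$ dominates both $\lambda^{-1/2}(1+|z|^2)$ and $O_*(h)(1+|z|)$.

For the upper bound let $|z|\lesssim1/L$, and consider the diffusion

$$
dx_i=-2A_iW_{\sigma(i)}(x_i)\,dt+\sqrt{2A_i}\,dB_i. \tag{26}
$$

Start it at a configuration $\mathbf x_0$ in which each species is equally spaced. Appendix B shows that, for any fixed $p$, it stays regular up to time $t_1=\lambda^p$ with probability at least $1/2$. The Feynman-Kac formula gives

$$
(e^{-t_1H_\Lambda}\Phi)(\mathbf x_0)=\Phi(\mathbf x_0)\,\mathbb E\,e^{-\int_0^{t_1}E_{\rm loc}\,dt}\ge\tfrac12\Phi(\mathbf x_0)\,e^{-t_1\sup_{\rm reg}E_{\rm loc}}.
$$

The left side is at most $\|e^{-H_\Lambda}\|_{2\to\infty}\|\Phi\|_2\,e^{-(t_1-1)E_\Lambda}$, where $E_\Lambda$ is the lowest eigenvalue of $H_\Lambda$.

The particle number, the cut-off potential and $|s|$ are bounded by fixed powers of $\lambda$. For $s$, use (16) and the decay of $P_t-\Pi$ from Appendix A. Hence $|E_\Lambda|$, $\log\|e^{-H_\Lambda}\|_{2\to\infty}$ and $\log(\|\Phi\|_2/\Phi(\mathbf x_0))$ are also bounded above by fixed powers of $\lambda$. Large $p$ then gives $E_\Lambda\le\sup_{\rm reg}E_{\rm loc}+1$. Therefore

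$$
E_L(N)\le\lambda L\big[\mathcal P(0)+O_*(\lambda^{-J-1})\big]\qquad(|z|\lesssim1/L). \tag{27}
$$

### 5.2 Infinite length

Cover a ring of length $\mathcal L\gg L$ by $B$ equally spaced intervals of length $L$, with overlaps of length between $1$ and $2$. Choose cutoffs $\theta_\alpha$ supported in these intervals, with $\sum_\alpha\theta_\alpha^2=1$ and $|\theta_\alpha'|\lesssim1$.

For each assignment $\beta$ of particles to intervals, put $\Psi_\beta=\Psi\prod_i\theta_{\beta(i)}(x_i)$. Evaluate its energy with interactions only between particles assigned to the same interval, and sum over $\beta$. The kinetic energy acquires the term $\sum_{i,\alpha}A_i\theta_\alpha'(x_i)^2$, and each contact acquires the weight $\sum_\alpha\theta_\alpha^4$. Both changes are confined to the overlaps. By translation invariance and (8), they total $O(B\lambda)$.

A function vanishing at the ends of an interval is admissible on the ring of length $L$, so (25) applies in each interval. Its linear terms add up to a quantity fixed by the total particle numbers. Since $BL=\mathcal L(1+O(1/L))$,

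$$
e(\lambda)\ge\lambda\big[\mathcal P(0)-C\varepsilon-C/L\big].
$$

Conversely, extend a ground state of the ring of length $L$ periodically and multiply it by $\prod_i\theta(x_i)$. Here $\theta$ has bounded derivative, is supported in an interval of length $L+1$, and satisfies $\sum_{\alpha\in\mathbb Z}\theta(x+\alpha L)^2=1$. This preserves the norm and costs energy $O(\lambda)$, by the same computation.

Place such states side by side, distributing each species as evenly as possible. Each has $|z|\lesssim1/L$, so (27) applies. Together the two bounds give

$$
\Big|e(\lambda)-\lambda\sum_{j\le J}h^je_j(L)\Big|\preceq\lambda^{-J}
\qquad(\lambda^{J+1}\le L\le\lambda^{J+2}). \tag{28}
$$

### 5.3 Convergence of the coefficients

The numbers $e_j(L)$ depend on neither $\lambda$ nor $J$. Given a large $L$, let $L'\in[L,2L]$ and $\lambda_0=L^{1/(J+3/2)}$. Equation (28) applies to both lengths for all $\lambda\in[\lambda_0,2\lambda_0]$.

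The polynomial $\sum_{j\le J}h^j[e_j(L)-e_j(L')]$ is therefore $O_*(\lambda_0^{-J-1})$ for $1/(2\lambda_0)\le h\le1/\lambda_0$. Interpolation at $J+1$ points gives

$$
|e_j(L)-e_j(L')|\preceq\lambda_0^{\,j-J-1}\qquad(j\le J).
$$

Summing over successive doublings of $L$ shows that $e_j=\lim_{L\to\infty}e_j(L)$ exists, and that $|e_j(L)-e_j|$ obeys the same bound.

Insert this in (28) with $L=\lambda^{J+3/2}$. We find $e(\lambda)=\sum_{j\le J}e_j\lambda^{1-j}+O_*(\lambda^{-J})$. The same statement for $J+1$ removes the logarithms. Multiplying by $\lambda^3$ proves Eq. (2).

## 6 First correction beyond LHY

### 6.1 Arbitrary masses

Let $\langle\cdot\rangle_0$ denote the centred Gaussian field with covariance $S$ and no zero mode. Since $\Omega S=k^2D$, it is the reversible measure of the generator

$$
\mathcal L_0s=-ds[\Omega\zeta]+\sum_\sigma D_\sigma\int K_\sigma[s].
$$

Write $F_3=F_{0,3}=-\sum_\sigma A_\sigma\int\zeta_\sigma(W^B_\sigma)^2$ and $s_3=\mathcal RF_3$. Let $W,K$ belong to $s_3$. The identity $\langle\mathcal L_0(s_{0,4}+s_{1,2})\rangle_0=0$ and the recursion give

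$$
F_{2,0}=\sum_\sigma A_\sigma\int\big\langle\zeta_\sigma(K_\sigma-2W_\sigma^BW_\sigma)\big\rangle_0-\sum_\sigma D_\sigma\int\langle W_\sigma^2\rangle_0. \tag{29}
$$

For the first term, let $\delta_x$ be the point mass of species $\sigma$ and $g_x=S\delta_x$. Dots denote derivatives in $x$. We use Wick's rule, $\langle W\rangle_0=0$ and $2Su=1-S\nu^{-1}$. They give

$$
\langle\zeta_\sigma K_\sigma\rangle_0=6s_3(\dot\delta_x,\dot\delta_x,g_x),\qquad
2\langle\zeta_\sigma W^B_\sigma W_\sigma\rangle_0=6s_3(\dot\delta_x,g_x,\dot\delta_x-\nu_\sigma^{-1}\dot g_x).
$$

The difference integrates to $-3\nu_\sigma^{-1}\int s_3(\ddot\delta_x,g_x,g_x)\,dx$. Now $-D_\sigma\ddot\delta_x=\Omega g_x$, and $3s_3(\Omega g_x,g_x,g_x)=F_3(g_x)$ by (16). The first term of (29) thus equals $L\sum_\sigma\nu_\sigma^{-2}F_3(g_0)$.

The kernel of $S$ is $\nu(\delta-1/L)+\Gamma_L$, where $\Gamma_L(x)=L^{-1}\sum_{k\ne0}[S(k)-\nu]e^{ikx}$ is smooth and even. Also $2(uS)'=-\nu^{-1}\Gamma_L'$. The point mass drops out because $\Gamma_L'(0)=0$. Per length, the first term is

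$$
-\sum_{\sigma,\tau}\frac{A_\sigma}{4\nu_\sigma^2\nu_\tau^2}\int\big(\Gamma_L-\nu/L\big)_{\sigma\tau}\,(\Gamma_{L,\sigma\tau}')^2\,dx .
$$

We have $\|S(k)-\nu\|\lesssim(1+k^2)^{-1}$, uniformly in $\Lambda$. Dominated convergence in Fourier space yields the first term of (4).

The second sum in (29) is the Dirichlet form $\langle s_3(-\mathcal L_0)s_3\rangle_0=\langle s_3F_3\rangle_0$. Write $\zeta=X\xi$, with standard Gaussian modes $\xi_\alpha(k)$. The symmetric coefficient of $F_3$ is $\mathcal V_{\alpha\beta\gamma}/3$, and $\mathcal R$ divides it by the sum of the three frequencies. Self-contractions vanish because there is no zero mode. The six remaining pairings give

$$
\frac{\langle s_3F_3\rangle_0}{L}=\frac{2}{3L^2}\sum_{\substack{k_1+k_2+k_3=0\\k_i\ne0}}\;\sum_{\alpha,\beta,\gamma}\frac{\mathcal V^2_{\alpha\beta\gamma}}{\omega_\alpha(k_1)+\omega_\beta(k_2)+\omega_\gamma(k_3)}.
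$$

Since $\|X\|\lesssim1$, $\|Y\|\lesssim(1+|k|)^{-1}$ and $\omega_\alpha\gtrsim|k|$, the summand is bounded by a constant times

$$
\sum_{i<j}\frac1{(1+k_i^2)(1+k_j^2)(|k_i|+|k_j|)}.
$$

This is integrable, so the sum converges to the second integral in (4). The proof of the theorem is complete. ∎

### 6.2 Homonuclear and fully symmetric mixtures

Let all $m_\sigma=1$. The matrix $U$ can then be chosen independent of $k$. It diagonalizes $\nu^{1/2}G\nu^{1/2}$, with eigenvalues $c_\alpha^2$. Equations (3) and (4) reduce to

$$
e_1=-\frac2{3\pi}\sum_\alpha c_\alpha^3,\qquad
e_2=\sum_{\alpha,\beta,\gamma}\Big(\sum_\sigma\frac{U_{\sigma\alpha}U_{\sigma\beta}U_{\sigma\gamma}}{\sqrt{\nu_\sigma}}\Big)^2\,\mathcal I(c_\alpha,c_\beta,c_\gamma).
$$

A single function serves for every number of components:

$$
\mathcal I=-\frac1{384\pi^2}\iint S_1S_2S_3\Big[4y_1y_2y_3\sum_{i=1}^3\frac1{k_i}+\frac{(y_1y_2+y_2y_3+y_3y_1)^2}{\omega_1+\omega_2+\omega_3}\Big]dk_1dk_2 .
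$$

Here $k_3=-k_1-k_2$, $S_i=|k_i|/\sqrt{k_i^2+4c_i^2}$, $y_i=k_i(S_i^{-1}-1)$ and $\omega_i=k_i^2/(2S_i)$.

In the fully symmetric mixture, take $\nu_\sigma=1$, $G_{\sigma\sigma}=g$ and $G_{\sigma\tau}=g'$ for $\sigma\ne\tau$. There is one density mode with $c_d^2=g+(M-1)g'$, and there are $M-1$ spin modes with $c_s^2=g-g'$. The coefficient $e_1$ reproduces the symmetric results of Ref. [4] for $M=2,3,4$. The next coefficient is

$$
e_2=\frac1M\Big[\mathcal I(c_d,c_d,c_d)+3(M-1)\,\mathcal I(c_d,c_s,c_s)+(M-1)(M-2)\,\mathcal I(c_s,c_s,c_s)\Big].
$$

For $M=1$, comparison with the Bethe ansatz expansion [11,12] identifies $\mathcal I(c,c,c)=\frac12(\frac16-\frac1{\pi^2})c^4$. This value is not used in the proof.

## 7 Conclusions and future directions

We have derived the complete high-density expansion of the exact ground state energy for 1D contact mixtures with any number of components and any masses. It justifies the MF and LHY energies of Ref. [4] with an error $O(\bar n)$, and Eq. (4) gives the coefficient of that error.

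The result also delimits the use of the LHY functional. By Lemma 2, the dense mixture stays uniform for every positive definite $G$, so the early phase separation found in Ref. [4] does not persist at high density. Furthermore, $H\ge0$ when all couplings are nonnegative. Negative-energy droplets of the LHY functional for such couplings are therefore not bound states of the contact Hamiltonian.

Our theorem fixes $G$ before taking $\bar n\to\infty$. It does not cover the saturation density of a droplet near the stability edge, where the smallest eigenvalue of $G$ and $\bar n^{-1/2}$ vanish together. Extending the expansion to that joint limit is a natural next step. We also make no claim that the series converges.

## Appendix A: Kernel estimates and momentum cutoff

**Kernels.** Uniformly in $\Lambda\ge1$, we have $\omega(k)\gtrsim|k|+k^2$ and $\|\partial_k\omega\|\lesssim1+|k|$. The second bound follows from $\|\partial(B^{1/2})\|\le\frac12\|B^{-1/2}\|\|\partial B\|$, applied to $B=\omega^2/k^2$. Duhamel's formula then gives

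$$
\|\partial_ke^{-t\omega}\|\lesssim t(1+|k|)\,e^{-ct(|k|+k^2)}.
$$

On the line, a multiplier $g$ has a kernel with $L^1$ norm $\lesssim\|g\|_2^{1/2}\|g'\|_2^{1/2}$. Periodization does not increase this norm. Taking $g=k^je^{-t\Omega}$ gives

$$
\|\partial^jP_t\|_1\lesssim\min(t^{-j/2},t^{-j}),\qquad j=0,1,2.
$$

We also have $\|\partial^jP_t\tilde\chi\|_1\lesssim\Lambda^j$. For $t\ge L$, summing the Fourier series gives $\|\partial^j(P_t-\Pi)\|_1\lesssim L^{-j}e^{-ct/L}$. Integration over $t$ proves the semigroup bounds in (20).

Next, $k^2u=\frac12D^{-1/2}(\omega-k^2A)D^{-1/2}$. Both $ku$ and $k^2u$ are bounded, with derivatives $O(1/|k|)$. For $|k|\le1$ this follows from the bounds on $\omega$. For $|k|\ge1$, apply the square-root bound to $\omega/k^2=(A^2+2\chi D^{1/2}GD^{1/2}/k^2)^{1/2}$.

Each smooth dyadic piece of these multipliers thus has a kernel of $L^1$ norm $O(1)$. There are $O(\log L)$ pieces between $2\pi/L$ and $2\Lambda$, which proves the remaining bound in (20).

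**Cutoff.** Let $g$ be the probability density of $x_i-x_j$ in a normalized state $\Xi$. Then $\|(\sqrt g)'\|_2\le\|\partial_i\Xi\|$ and $\|g\|_\infty\lesssim1+\|\partial_i\Xi\|$. Hence

$$
\Big|g(0)-\int\delta_\Lambda g\Big|\lesssim\Lambda^{-1/2}\|g'\|_2\lesssim\Lambda^{-1/2}(1+\|\partial_i\Xi\|^2).
$$

For bounded $r$ we have $|N|\lesssim L^2$, so $\pm(H-H_\Lambda)\lesssim L^{-4}(1+T)$ as quadratic forms.

Lemma 1 gives $H\ge T/2-C\lambda L$, and both $E_L(N)$ and $E_\Lambda$ are at most $\lambda Lq(r)$. The ground states of $H$ and $H_\Lambda$ therefore have $\langle T\rangle\lesssim L^2$. In both states, $\langle H-H_\Lambda\rangle=O(1)$.

## Appendix B: Stability of the diffusion

Let $\kappa$ be a smooth probability density, rescaled to have support in $[-d/2,d/2]$ with $d=a^4$. Let $t_*$ be the first time at which $\|\kappa*\zeta_t\|_\infty\ge a$. Comparing with shortened and lengthened intervals, as in Lemma 2, shows that the configuration is regular up to $t_*$. Also $\kappa*|\zeta_t|\lesssim1$ up to that time.

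Itô's formula for (26) gives, for $t\le t_*$,

$$
\kappa*\zeta_t=P_t\,\kappa*\zeta_0+\int_0^t\partial P_{t-t'}\,\kappa*\mathcal J_{t'}\,dt'+\mathcal M_t,
\qquad \mathcal J_\sigma=2A_\sigma\big(\zeta_\sigma W^B_\sigma+\rho_\sigma\tilde W_\sigma\big), \tag{30}
$$

where $\mathcal M_t$ is a stochastic integral. We bound the three terms.

*Initial term.* Equal spacing gives $\|\kappa*\zeta_0\|_\infty\lesssim h/d+|z|\lesssim a^2$.

*Drift.* By (21), $W^B$ has size $\preceq a$, and its oscillation over a length $\ell$ is $\preceq a^2$. Thus $\|\kappa*(\zeta_\sigma W^B_\sigma)\|_\infty\preceq a^2$. Equation (22) and Lemma 3 give $\|\tilde W\|_\infty\preceq a^2$, since every term of $\tilde s$ has weight at least $3$. By (20), the drift term is $O_*(a^2)$, uniformly in $t$.

*Noise.* Fix $t$ and $x$, and stop the stochastic integral at $t_*$. Its quadratic variation is at most

$$
Ch\int_0^{t\wedge t_*}\!dt'\int|\partial P_{t-t'}\kappa(x-y)|^2\,|\rho_{t'}|(dy)
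\lesssim h\,\|\kappa'\|_\infty\int_0^\infty\|\partial P_{t'}\|_1\,dt'\preceq hd^{-2}=a^{32}.
$$

The exponential martingale inequality shows that $|\mathcal M_t(x)|\le a^2$, except with probability at most $e^{-1/a}$.

Take a grid in $x$ and in $t\le t_1=\lambda^p$, with mesh $\lambda^{-p'}$. It has polynomially many points, so the noise bound holds at all of them with probability tending to one.

Before $t_*$ the particle drifts are bounded. With probability tending to one, no particle therefore moves farther than $\lambda^{-p'/4}$ within a time step before $t_*$. The function $\kappa*\zeta$ is Lipschitz in $x$ and in the particle positions, with a constant bounded by a fixed power of $\lambda$.

For large $p'$, Eq. (30) then gives $\|\kappa*\zeta_t\|_\infty=O_*(a^2)<a$ for all $t\le t_1\wedge t_*$. On this event $t_*>t_1$, as required.
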